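\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{df*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{examples}{Examples}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HFhat}{\smash{\widehat{\mathrm{HF}}}}
\newcommand{\HFL}{\smash{\widehat{\mathrm{HFL}}}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\tSFH}{\underline{\mathrm{SFH}}}
\DeclareMathOperator{\im}{im}

\title{Extremal link Floer homology detects split links,\\ but only as a module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
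J.~Wang showed that the module structure on link Floer homology detects split links. We show that any one extremal Alexander grading already does so, prove the corresponding result for sutured Floer homology, and give sharp lower bounds on the failure of freeness. We also show that the module structure is necessary: for each $\ell\ge3$ there are non-split $\ell$-component links with the same multigraded link Floer homology as a split link.
\end{abstract}

\section{Introduction}

Much of the topology that Heegaard Floer theory detects, including the Thurston norm and fiberedness, can be read off from a graded vector space. Splitness is detected differently. Let $L$ be a link in $S^3$. A path between two distinct components $C_0,C_1$ acts on $\HFL(L)$, taken with coefficients in $\F_2$, by an endomorphism $X$ of square zero \cite{Ni14}. In analogy with a theorem of Lipshitz--Sarkar on Khovanov homology \cite{LS}, J.~Wang \cite{Wang} proved that the resulting $\F_2[X]/X^2$-module is free exactly when a sphere in the link complement separates $C_0$ from $C_1$. Kim \cite{Kim} obtained split link detection independently. In this paper we ask how much of the module is needed, and how far it is from being free when there is no such sphere.

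The \textit{defect} of a finite-dimensional $\F_2[X]/X^2$-module is $\dim(\ker X/\im X)$. This is its number of one-dimensional summands, so it vanishes exactly for free modules. The \textit{link Floer polytope} is the convex hull of the Alexander multigradings $v$ with $\HFL(L,v)\ne0$. We call a vertex of the dual Thurston polytope \textit{fibered} if some fibered class is minimized at that vertex and nowhere else.

\begin{thm}\label{thm:links}
Let $L$ be a link in $S^3$ with $\ell\ge2$ components, and let $X$ be the action of a path between distinct components $C_0,C_1$.
\begin{enumerate}
\item[(a)] Let $v$ be any vertex of the link Floer polytope. A sphere in the complement of $L$ separates $C_0$ from $C_1$ if and only if $\HFL(L,v)$ is free.
\item[(b)] If there is no such sphere, then the defect of $\HFL(L)$ is at least $2^{\ell+1}$, unless $L$ is the split union of a Hopf link $C_0\cup C_1$ and a possibly empty unlink. In that case the defect is $2^\ell$.
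\item[(c)] If $L$ is non-split, and its dual Thurston polytope has $f$ fibered vertices and $f'$ other vertices, then the defect of $\HFL(L)$ is at least $2^\ell(f+2f')$.
\end{enumerate}
\end{thm}

\begin{rem}
The value $2^{\ell+1}$ in (b) is attained for every $\ell$ by the split union of $T(2,4)$ and an unlink. Equality holds in (c) for the Hopf link, $T(2,4)$, the Whitehead link and the Borromean rings.
\end{rem}

\begin{rem}
Ni \cite[Section 3]{Ni14} and Wang \cite[Lemma 3.1]{Wang} use a sutured manifold hierarchy to show that the defect is nonzero, and that argument is our starting point. Part (b) is a counterpart for the defect of Kim's theorem that $\dim\HFL(L)=2^\ell$ characterizes the same links \cite{Kim}; see also \cite{BD}. We use Kim's theorem only for components that split off from $C_0\cup C_1$.
\end{rem}

Part (a) holds in the full generality of \cite[Theorem 1.4]{Wang}. The $\mathrm{Spin}^c$ structures supporting $\SFH(M,\gamma)$ span a polytope in an affine space over $H_1(M;\R)$ \cite{Juh10}. For a vertex $v$, let $\SFH(M,\gamma,v)$ be the sum of the summands lying over $v$.

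\begin{thm}\label{thm:sutured}
Let $(M,\gamma)$ be a balanced sutured manifold with $\SFH(M,\gamma)\neq0$, let $\zeta\in H_1(M,\partial M)$, and let $v$ be any vertex of the sutured Floer polytope. Then $\SFH(M,\gamma,v)$ is free with respect to the action of $\zeta$ if and only if some embedded sphere in $M$ has odd intersection number with $\zeta$.
\end{thm}

The strongest improvement one could hope for would dispense with $X$ altogether, so that the graded vector space $\HFL(L)$ would decide whether $L$ is split. This is false.

\begin{thm}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\ell\ge3$ there are infinitely many non-split $\ell$-component links $L$ for which there is a split link $L'$ and an isomorphism of vector spaces $\HFL(L)\cong\HFL(L')$ preserving the Maslov grading and all $\ell$ Alexander gradings.
\item[(b)] For $\ell=2$, there is such a pair $L,L'$ if the Maslov grading is reduced modulo $2$. There is also such a pair if, instead, the two Alexander gradings are replaced by their sum.
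\end{enumerate}
\end{thm}

\begin{rem}
The examples are built from twisted Whitehead and Bing doubles of the Hopf link. They leave one case open. We do not know whether a non-split two-component link can agree with a split link in the integer Maslov grading and both Alexander gradings at once.
\end{rem}

Our proofs use twisted coefficients, whose relation to the homological action is explained in \cite{LS}. The factor $2^\ell$ comes from twisted versions of the basepoint maps of Sarkar \cite{Sar} and Zemke \cite{Zem}. What remains after this factor is removed is reminiscent of D.~Wang's monopole Floer homology for manifolds with toroidal boundary \cite{DWang}. Our treatment of Whitehead doubles is modeled on results for knots of Livingston--Naik \cite{LN} and Hedden \cite{Hed}, and it borrows an argument of Alishahi--Eftekhary \cite{AE}.

\section{Preliminaries}

We refer to \cite{Gab83,Juh06,Juh08,Juh10} for sutured manifolds and their Floer homology. We write $Y(L)$ for a link exterior with two meridional sutures on each boundary torus, and $Y(1)$ for the complement of a ball with one suture on the new sphere. Thus $\SFH(S^3(L))=\HFL(L)$ and $\SFH(Y(1))=\HFhat(Y)$.

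Let $A_1,\dots,A_\ell$ be the Alexander gradings on $\HFL(L)$, and let $\delta$ be the Maslov grading of \cite{OS08a} minus $\sum A_i$. The Poincar\'e polynomial $P(L)$ records each generator as $q^\delta s_1^{A_1}\cdots s_\ell^{A_\ell}$. Inequalities between polynomials are meant coefficientwise. Set
\[
V=1+q^{-1},\qquad W_i=s_i+2+s_i^{-1}.
\]
We drop the subscript when there is a single Alexander variable. We use the following properties, from \cite[Theorems 1.3 and 1.4, Sections 7 and 8]{OS08a} and \cite[Theorem 1.1]{OS08b}.
\begin{enumerate}
\item[(P1)] $P$ is multiplicative under connected sum, and $P(L\sqcup L')=VP(L)P(L')$. Mirroring replaces $P(q,s)$ by $q^{1-\ell}P(q^{-1},s)$.
\item[(P2)] A non-split alternating link is supported in a single $\delta$-grading. With $s_1=s_2$, the positive and negative Hopf links have $P(H_+)=q^{-1}W$ and $P(H_-)=W$.
\item[(P3)] Suppose the component $L_i$ has linking number zero with every other component. Reversing $L_i$ replaces $s_i$ by $s_i^{-1}$. Moreover, $\HFL(L)$ is the homology of the associated graded complex of an $A_i$-filtered complex. The filtered complex carries the Maslov grading and the other Alexander gradings, and its homology has Poincar\'e polynomial $VP(L-L_i)$.
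\item[(P4)] If $L$ is non-split and $\ell\ge2$, then twice the link Floer polytope is the Minkowski sum of the dual Thurston polytope and $[-1,1]^\ell$.
\end{enumerate}

\begin{rem}\label{rem:pairs}
The filtered complex in (P3) is a direct sum of unpaired homogeneous generators and pairs $x\mapsto y$. The \textit{length} of a pair is $A_i(x)-A_i(y)$. Discarding the pairs of length zero leaves a basis of $\HFL(L)$. If $|A_i|\le1$ on $\HFL(L)$, then every remaining pair has an end with $A_i=\pm1$. In that case, for any fixed values of the other Alexander gradings,
\[
\dim\HFL(L)\le 2\dim\HFL(L)\big|_{A_i\in\{1,-1\}}+2\dim\HFL(L-L_i).
\]
\end{rem}

\begin{thm}[{\cite[Section 10]{OS04a}, \cite[Chapter 9]{OSS}}]\label{thm:skein}
Let $L_+,L_-,L_0$ be an oriented skein triple in which the two strands of $L_+$ lie on the same component. There is an exact triangle
\[
\HFL(L_+)\xrightarrow{\ f\ }\HFL(L_-)\xrightarrow{\ g\ }\HFL(L_0)\xrightarrow{\ h\ }\HFL(L_+)
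\]
whose maps preserve $\sum A_i$ and have Maslov degrees $0,-1,0$, respectively.
\end{thm}

\begin{rem}\label{rem:surgery}
The statement above is that of \cite{OSS}. At one point we use the original construction of \cite{OS04a} instead. This is the surgery triangle of the crossing circle (see \cite{GW} for the sutured setting), in which $\HFL(L_0)$ appears as the homology of the link in $S^1\times S^2$ obtained by knotifying the two new components. There $g$ and $h$ have the stated degrees, and we will not need the degree of $f$. These maps count holomorphic triangles, so they commute with homological actions. The homotopy is the count of triangles weighted by the intersection number that defines the action.
\end{rem}

\begin{df*}[Twisted coefficients]
Fix an admissible diagram for $(M,\gamma)$. For a relative $1$-cycle $\omega$ on the Heegaard surface and a Whitney disc $\phi$, let $\omega(\phi)\in\Z$ be the intersection number of $\omega$ with the $\alpha$-boundary of the domain of $\phi$. The action $X_\zeta$ of $\zeta=[\omega]$ counts the discs of the differential with weight $\omega(\phi)$.

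Let $\K$ be a field of characteristic $2$ and let $\rho\colon H_2(M)\to\K^\times$ be a character. Choose relative cycles $\omega_j$ and units $t_j$ such that $\rho(F)=\prod t_j^{\omega_j\cdot F}$. Weighting each disc in the differential by $\prod t_j^{\omega_j(\phi)}$ defines $\SFH(M,\gamma;\rho)$. We write $\tSFH(M,\gamma)$ when $\rho$ is the inclusion of $H_2(M)$ into the fraction field of $\F_2[H_2(M)]$. We write $\rho_\zeta$ for the character $F\mapsto t^{\zeta\cdot F}\in\F_2(t)$. For a link, $P(L;\rho)$ denotes the twisted Poincar\'e polynomial.
\end{df*}

\begin{lem}\label{lem:compare}
In each $\mathrm{Spin}^c$ structure, and for links also in each Maslov grading,
\[
\dim\tSFH(M,\gamma)\le\dim\SFH(M,\gamma;\rho),\qquad
\dim\SFH(M,\gamma;\rho_\zeta)\le\dim(\ker X_\zeta/\im X_\zeta).
\]
\end{lem}
\begin{proof}
The first inequality holds because the rank of a matrix cannot increase under specialization. For the second, put $t=1+e$. The twisted differential is then $\partial+eX_\zeta$ modulo $e^2$. Over $\F_2[[e]]$ the complex is a sum of rank one pieces and rank two pieces with differential $e^k$. The rank one pieces count $\dim\SFH(M,\gamma;\rho_\zeta)$, and each contributes one dimension to $\ker X_\zeta/\im X_\zeta$.
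\end{proof}

\begin{thm}[{\cite[Theorem 1.3]{Juh08}, \cite{Juh10}, \cite[Theorem 1.1]{Ni14}}]\label{thm:decomp}
Let $(M,\gamma)\overset{S}{\rightsquigarrow}(M',\gamma')$ be a nice decomposition of balanced sutured manifolds, and let $\rho'$ be the pullback of $\rho$ to $H_2(M')$. Then $\SFH(M',\gamma';\rho')$ is isomorphic to the part of $\SFH(M,\gamma;\rho)$ in the outer $\mathrm{Spin}^c$ structures. The isomorphism respects the gluing of $\mathrm{Spin}^c$ structures and, when $\rho$ is trivial, the homological actions.

If $(M,\gamma)$ is strongly-balanced and $(M',\gamma')$ is taut, then the outer part lies over the face of the polytope on which $\langle c_1,[S]\rangle$ is minimal, and it is the entire group over that face.
\end{thm}

The cited statements are untwisted. However, the proof in \cite[Section 2.2]{Ni14} exhibits a bijection between generators and between holomorphic discs that preserves the integers $\omega(\phi)$, and this gives the twisted statement. A taut balanced sutured manifold can be reduced to a product by nice decompositions \cite[Theorem 8.2]{Juh08}. Therefore
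\begin{equation}\label{eq:taut}
\SFH(M,\gamma;\rho)\neq0\quad\text{for every $\rho$ when $(M,\gamma)$ is taut.}
\end{equation}

Closed surfaces require two further results. The first is the adjunction inequality. If $F\subset M$ is a closed oriented surface without sphere components, and $\SFH(M,\gamma,\s)\ne0$, then
\begin{equation}\label{eq:adj}
|\langle c_1(\s),[F]\rangle|\le-\chi(F).
\end{equation}
The proof of \cite[Theorem 7.1]{OS04b} uses a diagram built from a neighborhood of $F$, and it applies unchanged to sutured manifolds. For the second result, call a surface \textit{taut} if it is incompressible and norm-minimizing and no nonempty union of its components is null-homologous.

\begin{thm}[{\cite[Theorems 3.6 and 3.8]{Ni13}}]\label{thm:ni}
\leavevmode
\begin{enumerate}
\item[(a)] If $F$ is a taut surface in a closed irreducible $Y$, then $\tSFH(Y(1),\s)\ne0$ for some $\s$ with $\langle c_1(\s),[F]\rangle=\chi(F)$.
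\item[(b)] Let $K\subset Y$ be a knot with irreducible exterior, and let $F$ be a taut surface with $\partial F=K$, possibly with closed components but with no disc component. Then $\tSFH(Y(K))$ is nonzero in Alexander grading $(\chi(F)-1)/2$ with respect to $[F]$.
\end{enumerate}
\end{thm}

We have applied conjugation symmetry to Ni's statements. Ni works over a real Novikov field, for an open set of twisting classes. A class in this set that is injective on $H_2$ shows that the homology over $\Z[H_2]$ has positive rank, and the statements above follow by specialization.

\section{Main results}

Theorems~\ref{thm:links} and \ref{thm:sutured} rest on two lemmas. The first says that twisting does not shrink the polytope.

\begin{lem}\label{lem:vertex}
Let $(M,\gamma)$ be either taut and strongly-balanced, or of the form $Y(1)$ with $Y$ irreducible. Then $\tSFH(M,\gamma,v)\ne0$ for every vertex $v$ of the polytope of $\SFH(M,\gamma)$.
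\end{lem}
\begin{proof}
If $b_1(M)=0$, then the polytope is a point and $H_2(M)=0$, so there is nothing to prove. Otherwise choose a nonzero $z\in H_2(M,\partial M)$ such that $\langle c_1,z\rangle$ is minimized on the polytope only at $v$. If $M=Y(1)$, apply Theorem~\ref{thm:ni}(a) and \eqref{eq:adj} to a taut representative of $z$.

Suppose $(M,\gamma)$ is taut. By \cite[Lemma 0.7]{Gab87}, $z$ is represented by a groomed surface that gives a taut decomposition. Write this surface as $S\cup F$, where $F$ is the union of the closed components. Decomposing along only some of the components still gives a taut manifold \cite[Lemma 3.5]{Gab83}. Hence we may discard null-homologous unions of components of $F$, and the nice surface $S$ decomposes $(M,\gamma)$ into a taut manifold $(M',\gamma')$. We claim that
\[
\tSFH(M',\gamma',\s')\ne0\quad\text{for some $\s'$ with }\langle c_1(\s'),[F]\rangle=\chi(F).
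\]
Given the claim, Lemma~\ref{lem:compare} and Theorem~\ref{thm:decomp} provide an $\s$ in the support of $\tSFH(M,\gamma)$ that minimizes $\langle c_1,[S]\rangle$ on the polytope and has $\langle c_1(\s),[F]\rangle=\chi(F)$. By \eqref{eq:adj} it also minimizes $\langle c_1,[F]\rangle$. So it minimizes $\langle c_1,z\rangle$ and lies over $v$.

If $F$ is empty, the claim is \eqref{eq:taut}. In general, attach product $1$-handles to $M'$ until it is connected, has one suture, and has $R_\pm$ of genus $g\ge1$. This changes neither $H_2$ nor the twisted complex \cite[Lemma 9.13]{Juh06}. Gluing $R_+$ to $R_-$ gives the exterior of a knot $K\subset Y$ with a Seifert surface $R$. Since $H_2(R)=0$, the group $H_2(M')$ injects into that of the exterior. The decomposition of the exterior along $R\cup F$ is taut, so the exterior is irreducible and $R\cup F$ is a taut surface.

Let $A_R$ be the Alexander grading with respect to $R$. By Theorem~\ref{thm:ni}(b), $\tSFH(Y(K))$ is nonzero in a $\mathrm{Spin}^c$ structure with
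\[
A_R+\tfrac12\langle c_1,[F]\rangle=-g+\tfrac12\chi(F).
\]
Since $A_R\ge-g$, inequality \eqref{eq:adj} forces $A_R=-g$ and $\langle c_1,[F]\rangle=\chi(F)$. This $\mathrm{Spin}^c$ structure is therefore outer for $R$, and Theorem~\ref{thm:decomp} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sutured}]
If some sphere has odd intersection with $\zeta$, then $\SFH(M,\gamma)$ is free by \cite[Theorem 1.4]{Wang}, and so is each of its direct summands.

Suppose there is no such sphere. The proof of \cite[Theorem 1.4]{Wang} writes $\SFH(M,\gamma)$ as a tensor product on which $X$ acts by the Leibniz rule. Each factor is either the homology of a manifold as in Lemma~\ref{lem:vertex}, with some homological action, or a two-dimensional space in a single $\mathrm{Spin}^c$ structure with zero action. The isomorphisms come from product disc decompositions, which are injective on $H_1$. They therefore identify the polytope of $(M,\gamma)$ with the product of the polytopes of the factors. So $\SFH(M,\gamma,v)$ is a tensor product of vertex summands. Each of these has positive defect by Lemmas~\ref{lem:compare} and \ref{lem:vertex}, and the defect is multiplicative by the K\"unneth theorem.
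\end{proof}

The second lemma supplies the factor $2^\ell$. Let $T_i$ be the boundary torus around $L_i$.

\begin{lem}\label{lem:clifford}
Let $L$ be a link in $S^3$ with $\ell\ge2$ components, and let $I=\{i:\rho(T_i)\ne1\}$. Then
\[
P(L;\rho)=Q\cdot\prod_{i\in I}\bigl(s_i^{1/2}+s_i^{-1/2}\bigr),
\]
where $Q$ has nonnegative integer coefficients.
\end{lem}
\begin{proof}
Take an admissible diagram with basepoints $w_i,z_i$ on $L_i$. Let $D$ count all holomorphic discs of index one, with their twisted weights multiplied by $\prod u_i^{n_{w_i}(\phi)}v_i^{n_{z_i}(\phi)}$. The ends of the index two moduli spaces are broken discs and boundary degenerations. Modulo $2$ there is one $\alpha$-degeneration and one $\beta$-degeneration for each $i$ \cite[Lemma 4.3 and Theorem 5.5]{OS08a}. Their domains are the components of the complements of the $\alpha$-curves and of the $\beta$-curves that contain $w_i$ and $z_i$.

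The $\beta$-degeneration has no $\alpha$-boundary, so its twisted weight is $1$. The intersection number of a relative cycle $\omega$ with the boundary of the $\alpha$-degeneration is the signed number of its endpoints at $w_i$ and $z_i$, which is $\pm\,\omega\cdot T_i$. Hence
\[
D^2=\sum_i\kappa_i\,u_iv_i,\qquad\kappa_i=1+\rho(T_i)^{\pm1}.
\]
Expand $D=\partial+\sum_i(u_i\Phi_i+v_i\Psi_i)+\cdots$. The linear terms of this identity show that $\Phi_i$ and $\Psi_i$ are chain maps for the twisted differential $\partial$. The quadratic terms show that, on its homology $H$, operators with different indices commute and
\[
\Phi_i^2=\Psi_i^2=0,\qquad\Phi_i\Psi_i+\Psi_i\Phi_i=\kappa_i.
\]
For $i\in I$ we have $\kappa_i\ne0$. Then $\Psi_i$ is injective on $\ker\Phi_i$, and $H=\ker\Phi_i\oplus\Psi_i(\ker\Phi_i)$. The map $\Psi_i$ lowers $A_i$ by one and preserves $\delta$ and the other Alexander gradings. The operators with other indices preserve $\ker\Phi_i$, so we may repeat this splitting for each $i\in I$.
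\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Part (a) is Theorem~\ref{thm:sutured} for $S^3(L)$.

For (c), take the character defining $\tSFH$. Each $T_i$ is nonzero in homology, so Lemma~\ref{lem:clifford} applies with $I=\{1,\dots,\ell\}$. Set $q=1$ in $Q$, and let $r$ be the sum of its coefficients. By Lemma~\ref{lem:compare}, the defect is at least $2^\ell r$. By Lemma~\ref{lem:vertex}, (P4), and cancellation for Minkowski sums, the Newton polytope of $Q$ is half the dual Thurston polytope. It remains to show that a vertex $u$ with coefficient $1$ is fibered.

Choose an integral class $a\in H^1(S^3-L)$ that is nonzero on every meridian and is minimized only at $u$. Then $a$ is minimized on the link Floer polytope at a single vertex, over which $\tSFH$ has dimension one. Let $S$ be a taut surface dual to $a$, with coherently oriented boundary meeting the sutures minimally. It has no closed components, and it decomposes $S^3(L)$ into the taut sutured manifold $(M',\gamma')$ complementary to $S$.

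By Theorem~\ref{thm:decomp}, $\dim\SFH(M',\gamma';\rho')=1$. So the Euler characteristic $\det(\alpha_i\cdot\beta_j)$ of a diagram for $M'$ is $\pm1$. This matrix is the boundary map computing $H_*(M',R_-)$, and $H_2(R_-)=0$, so $H_2(M')=0$. Thus $\rho'$ is trivial and $\dim\SFH(M',\gamma')=1$. A taut balanced sutured manifold with one-dimensional homology is a product \cite{Juh08,Juh10}. Hence $a$ is fibered, which proves (c).

For (b), first let $L$ be non-split with defect less than $2^{\ell+1}$. Then $r=1$, so the Thurston norm vanishes. The preceding argument applies to the class that is $1$ on every meridian. It shows that $L$ is fibered with a fiber of norm zero. Since $\ell\ge2$, the fiber is an annulus and $L$ is a Hopf link. The Hopf link has defect $4$, because its four generators have distinct Alexander multigradings.

Otherwise write $L=L'\sqcup L''$, where $L'$ is non-split and contains $C_0\cup C_1$, and $L''$ has $k\ge1$ components. By \cite[Lemma 2.8]{Wang}, the defect of $L$ is that of $L'$ multiplied by $2\dim\HFL(L'')$. This factor is $2^k$ if $L''$ is an unlink, and it is at least $2^{k+1}$ otherwise, by \cite[Proposition 1.4]{Ni14} and \cite[Theorem 1]{Kim}.
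\end{proof}

\vspace{10pt}

We now construct the links of Theorem~\ref{thm:examples}.

\begin{examples}
Take two thin annuli whose cores form a Hopf link, with framings $m$ and $n$. Plumb a small positive Hopf band across the second annulus. Across the first, plumb a small positive Hopf band (\textit{type $+$}), a small negative Hopf band (\textit{type $-$}), or one of each along disjoint squares (\textit{type $0$}). Let
\[
L_{m,n}=B_m\cup K_n
\]
be the boundary of the resulting surface, with $K_n$ coming from the second annulus and numbered last. It has $\ell=2$ components in types $\pm$ and $\ell=3$ in type $0$, and the surface has Euler characteristic $-\ell$. Put $\theta=1$ in type $-$ and $\theta=0$ in the other types.

The knot $K_n$ is a twist knot, with $K_0$ the unknot and $K_1$ the figure-eight knot. For $n\ge0$ it has $P(K_n)=1+nW$ and $\tau(K_n)=0$. The link $B_m$ is $K_m$ in type $+$ and the mirror of $K_{-m}$ in type $-$. In type $0$ it is a twisted Whitehead link, a two-bridge link with Alexander polynomial $m(t_1-1)(t_2-1)$.

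Equivalently, $L_{m,n}$ is obtained from the Hopf link by taking a twisted Whitehead or Bing double of the first component and a twisted Whitehead double of the second. Its exterior is the union along a torus of a Whitehead link exterior and a Whitehead link or Borromean rings exterior. These pieces are irreducible with incompressible boundary, so $L_{m,n}$ is non-split. Each component bounds a genus one surface inside its piece. Hence all linking numbers vanish, and $|A_i|\le1$ by (P4). The order two rotations of the Whitehead link and the Borromean rings act by $\pm1$ on the homology of the gluing torus. They combine to give symmetries of $L_{m,n}$ reversing any one component, so $P(L_{m,n})$ is invariant under each $s_i\mapsto s_i^{-1}$.
\end{examples}

Let $C_{m,n}$ be the summand of $\HFL(L_{m,n})$ in Alexander grading $(1,\dots,1)$, or equivalently the summand with $\sum A_i=\ell$. Let $c_{m,n}(q)$ be its Poincar\'e polynomial.

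\begin{lem}\label{lem:corner}
For $n\ge0$ we have $c_{-2,n}=(2n+2)q^{\theta-1}V$. For $n\ge1$ we have $c_{2,n}(1)=4n$ and $c_{2,n}(-1)=0$.
\end{lem}
\begin{proof}
Decompose along the plumbed surface, suitably oriented, and then along the product disc of each Hopf band. The result is the complement of the two annuli. This is the taut manifold $T^2\times I$, with two sutures in the class $a=(m,1)$ on one torus and two in the class $b=(1,n)$ on the other. By Theorem~\ref{thm:decomp} and (P4), its homology is $C_{m,n}$. Put $p=|mn-1|$. If $p=1$, this manifold is the sutured exterior of a Hopf link. In that case $\dim C_{m,n}=4$, and all homological actions on $C_{m,n}$ vanish.

We first show that
\begin{equation}\label{eq:lower}
\dim C_{m,n}\ge2p+2\qquad\text{when }p\ge1.
\end{equation}
The graded Euler characteristic of $\SFH$ is the torsion of $(M,R_-)$ \cite{FJR}, which here is $(1-[a])(1-[b])$. In particular $c_{m,n}(-1)=0$. Sort the $\mathrm{Spin}^c$ structures into classes modulo $b$, indexed by $\Z$. The Euler characteristic shows that two classes at distance $p$ each carry dimension at least $2$.

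Now attach a $2$-handle along one suture of class $b$, which caps off a boundary circle of the Heegaard surface. The result is $N(1)$, where $N$ is a solid torus whose two sutures each wind $p$ times around it. Allowing discs to cross the cap gives a spectral sequence that preserves the classes and converges to $\SFH(N(1))=\SFH(N)\otimes\F_2^2$. The Euler characteristic of $\SFH(N)$ is $1+t+\dots+t^{p-1}$. So $p$ consecutive classes each carry dimension at least $2$. They cannot include two classes at distance $p$, and \eqref{eq:lower} follows.

Next we apply Theorem~\ref{thm:skein}. Increasing the framing of an annulus by one changes a positive crossing of its boundary to a negative one, and the oriented resolution cuts the annulus. Cutting the first annulus gives the split union of $K_n$ with $H_+$, $H_-$ or $H_+\#H_-$, according to type. When $n=0$, this link has no homology with $\sum A_i=\ell$. So $c_{m,0}$ is independent of $m$.

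Apply the same triangle to $B_m$ alone, in the grading $\sum A_i=\ell-1$. Here $B_0$ is an unknot or unlink and contributes nothing, while the resolution contributes $q^{\theta-1}$. By induction, the Poincar\'e polynomial of $B_m$ in this grading is
\[
b_m=mq^\theta\quad(m\ge0),\qquad b_m=|m|q^{\theta-1}\quad(m\le0).
\]
Cutting the second annulus gives $B_m\sqcup H_+$. After shifting the grading of this term by one, we obtain an exact triangle
\begin{equation}\label{eq:triangle}
C_{m,n-1}\xrightarrow{\ f\ }C_{m,n}\xrightarrow{\ g\ }E_m\xrightarrow{\ h\ }C_{m,n-1}
\end{equation}
with maps of degrees $0,0,-1$, where $E_m$ has Poincar\'e polynomial $Vb_m$.

To compute $c_{m,0}$, use the surgery version of this triangle from Remark~\ref{rem:surgery}. Let $X$ be the action of a path from $B_m$ to $K_n$. A sphere separates the ends of this path in the third term, so $E_m$ is free \cite[Theorem 1.4]{Wang}. Thus $X$ maps the upper of its two degrees isomorphically onto the lower.

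For $(m,n)=(2,1)$, all three groups have dimension $4$, so $h$ has rank $2$. Since $hX=Xh=0$, the map $h$ vanishes on the lower degree of $E_2$. Its image therefore lies in degree $\theta-1$ of $C_{2,0}$. For $(m,n)=(-2,0)$, all three groups again have dimension $4$, so $g$ has rank $2$. Since $Xg=gX=0$, its image lies in the lower degree $\theta-2$ of $E_{-2}$. So $C_{-2,0}$ has dimension at least $2$ in degree $\theta-2$. As $c_{2,0}=c_{-2,0}$ and the total dimension is $4$, we conclude that
\[
c_{m,0}=2q^{\theta-1}+2q^{\theta-2}=2q^{\theta-1}V.
\]

Finally, induction on $n$ using \eqref{eq:triangle} gives $c_{-2,n}\le(2n+2)q^{\theta-1}V$. Starting from $c_{2,1}(1)=4$, it also gives $c_{2,n}(1)\le4n$. Both are equalities by \eqref{eq:lower}.
\end{proof}

\begin{lem}\label{lem:double}
Let $n\ge2$, and let $G$ be the coefficient of $s_\ell$ in $P(L_{m,n})$. Then
\[
P(L_{m,n})=VP(B_m)+W_\ell\,G.
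\]
\end{lem}
\begin{proof}
Consider the $A_\ell$-filtered complex of Remark~\ref{rem:pairs}. We show that every pair has length at most one and that every unpaired generator has $A_\ell=0$. This suffices. The unpaired generators then contribute $VP(B_m)$. The two ends of a pair of length one have the same $\delta$-grading, so by the symmetry $s_\ell\mapsto s_\ell^{-1}$ the pairs contribute $(s_\ell+1)G+(1+s_\ell^{-1})G$.

For the lengths we argue as in \cite{AE}. Consider the minus version of link Floer homology with a variable $U$ for the last component and with the variables of the other components set to zero. Up to reversing the last component, pairs of length $k$ correspond to its summands $\F_2[U]/U^k$. Changing a crossing in the clasp of $K_n$ gives the split union of $B_m$ and an unknot, for which this homology is free over $\F_2[U]$. The pentagon maps of \cite[Section 6.2]{OSS} go in both directions between the two homologies, and they compose to multiplication by $U$. (They are stated there for knots, but the maps and homotopies are linear over all the grid variables and apply to any self-crossing of a link.) So $U$ annihilates the torsion, and $k\le1$.

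For the unpaired generators, let $r(j)$ be the number of them with $A_\ell\le j$. This is the rank of the map from the homology of the $j$th filtration level to the total homology. We allow the second annulus to be any framed annulus in the complement of $B_m$. Let $c$ bound a disc that meets this annulus in one transverse arc and $B_m$ in one point, and that misses the Hopf band of the annulus. We claim that $-1$ surgery on $c$ does not decrease $r(j)$.

The surgery induces a chain map that counts holomorphic triangles. This map is filtered with respect to $A_\ell$, because the last component bounds a surface disjoint from $B_m\cup c$ \cite[Section 8]{OS04a}. On total homology it is a map in the surgery triangle for $c$ in $S^3(B_m)(1)$, where $c$ is a meridian of $B_m$. After $0$-surgery on $c$, a suture bounds a disc. The resulting manifold has a solid torus with meridional sutures as a connected summand, so its homology vanishes \cite[Propositions 9.15 and 9.18]{Juh06}. The map is therefore an isomorphism on total homology, which proves the claim.

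This surgery inserts a right-handed full twist and raises the framing of the annulus by one. A crossing between the annulus and $B_m$ has two crossing circles, and a right-handed twist along one of them changes the crossing. Two such crossing changes separate our annulus from $B_m$, and two link it again. So there are sequences of two such surgeries
\[
B_m\sqcup K_{n-2}\ \longrightarrow\ L_{m,n}\ \longrightarrow\ B_m\sqcup K_{n+2}.
\]
Since $n\ge2$, we have $\tau(K_{n\pm2})=0$. Thus all unpaired generators of the two split links have $A_\ell=0$, and their functions $r$ agree. By the claim, $L_{m,n}$ has the same function $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For (a), take $L=L_{-2,n}$ of type $0$ with $n\ge2$. We show that
\[
P(L)=P(B_{-2}\sqcup K_{n+1}).
\]
By (P2), the Alexander polynomial of $B_{-2}$, and the value of $b_{-2}$, we have $P(B_{-2})=2q^{-1}W_1W_2$. Its total dimension is $32$.

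We first prove a lower bound. Let $\zeta$ be a path between the two components of $B_{-2}$. The character $\rho_\zeta$ is nontrivial on $T_1$ and $T_2$ and trivial on $T_3$. The second homology of the manifold $T^2\times I$ in Lemma~\ref{lem:corner} is generated by a torus homologous to $T_3$. By Theorem~\ref{thm:decomp}, twisting by $\rho_\zeta$ therefore preserves the dimension of $C_{-2,n}$. By Lemma~\ref{lem:compare}, it then preserves its Poincar\'e polynomial. By symmetry, the same holds at all four gradings $(\pm1,\pm1,1)$.

The coefficient of $s_3$ in $P(L;\rho_\zeta)$ has exponents in $[-1,1]^2$, and it is divisible by $(1+s_1)(1+s_2)$ by Lemma~\ref{lem:clifford}. Such a polynomial is determined by its four corner coefficients, so it equals $c_{-2,n}W_1W_2$. Hence $G\ge c_{-2,n}W_1W_2$. Lemmas~\ref{lem:corner} and \ref{lem:double} now give
\begin{equation}\label{eq:main}
P(L)\ \ge\ 2q^{-1}VW_1W_2\bigl(1+(n+1)W_3\bigr)=P(B_{-2}\sqcup K_{n+1}).
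\end{equation}
The right side has total dimension $256n+320$.

For the upper bound, start with $L_{-2,0}$. It has dimension $4$ at each grading $(\pm1,\pm1,\pm1)$. Deleting either of its first two components leaves an unlink, which has no homology with $A_3=\pm1$. Apply Remark~\ref{rem:pairs} three times. With $i=1$, the dimension at each of the four values $(A_2,A_3)=(\pm1,\pm1)$ is at most $16$. With $i=2$, the dimension at each of $A_3=\pm1$ is at most $64$. With $i=3$,
\[
\dim\HFL(L_{-2,0})\le2\cdot128+2\cdot32=320.
\]
By Theorem~\ref{thm:skein}, increasing $n$ by one adds at most $\dim\HFL(B_{-2}\sqcup H_+)=256$. So $\dim\HFL(L)\le256n+320$, and \eqref{eq:main} is an equality.

These links are distinguished from one another by their components $K_n$. For $\ell>3$, take the connected sum of both $L$ and $B_{-2}\sqcup K_{n+1}$ with $\ell-3$ Hopf links along the last component. The first link stays non-split, the second stays split, and their Poincar\'e polynomials agree by (P1).

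For (b), let $n\ge2$, and let $L$ be either $L_{2,n}$ of type $+$ or $L_{-2,n}$ of type $-$. In both cases $P(B_m)=1+2W_1$. Lemma~\ref{lem:double} applies to the second component. It also applies to the first, after exchanging the two annuli and, in type $-$, mirroring. Hence
\[
P(L)-V(1+2W_1)(1+nW_2)
\]
is divisible by both $W_1$ and $W_2$. Since its exponents lie in $[-1,1]^2$, it equals $(c_{m,n}-2nV)W_1W_2$.

In type $+$, Lemma~\ref{lem:corner} shows that $c_{2,n}-2nV$ vanishes at $q=\pm1$. So $P(L)\equiv P(K_2\sqcup K_n)$ modulo $q^2-1$, which is the first assertion. In type $-$, take $n=5$, so that $c_{-2,5}=12V$. Setting $s_1=s_2$ gives
\[
P(L)=V(1+7W+12W^2)=V(1+3W)(1+4W)=P(K_3\sqcup K_4),
\]
which is the second.
\end{proof}

\end{document}
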